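\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\defin}[1]{\textbf{#1}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\gfrak}{{\mathfrak g}}
\newcommand{\hfrak}{{\mathfrak h}}
\newcommand{\p}{\partial}
\newcommand{\reg}{{\mathrm{reg}}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\rank}{rank}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem*{restateA}{Theorem~\ref{thm:linear}}
\newtheorem*{restateB}{Theorem~\ref{thm:weinstein}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
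\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Linearization on Liouville domains]{Linearization of compact
  group actions on Liouville domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  A symplectic action of a compact Lie group is linear near each of
  its fixed points, but even on the standard $\RR^{2n}$ it need not be
  linear globally.  Global linearization is known when the moment map
  is proper, a condition that reduces the symplectic quotient to a
  point.

  We prove that an action of an arbitrary compact Lie group on an
  acyclic Liouville domain is linear whenever its symplectic quotient
  has dimension at most two.  The domain is then equivariantly
  symplectomorphic to a star-shaped domain in a unitary
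  representation.  Without acyclicity, the same bound on the quotient
  forces the domain to be Weinstein.

  Both statements fail for quotients of dimension four, so the bound
  is optimal.
\end{abstract}

\maketitle

\tableofcontents

Near a fixed point, a symplectic action of a compact Lie group~$G$ is
conjugate to a unitary representation.  The symplectic linearization
problem asks when such a conjugacy exists globally, the basic cases
being actions on the standard $\RR^{2n}$ and on a ball.  Some
restriction is needed: there are smooth actions on Euclidean spaces
without fixed points \cite{CF59}, and their cotangent lifts have no
fixed points either.

The strongest positive answer known to us is the theorem of Karshon
and Ziltener \cite{KZ18}.  A Hamiltonian action on a contractible
symplectic manifold is linearizable if its moment map is proper.
Properness is a severe condition, because it forces the symplectic
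quotient to be a single point.  It already excludes the circle acting
on $\CC^2$ with weights $(1,-1)$, and $\mathrm{SO}(m)$ acting on
$\CC^m$.

In complex geometry, the problem has long been organized by the size
of the quotient.  For reductive groups acting on affine space, Luna's
slice theorem \cite{Lun73} gives linearization if the quotient is a
point.  If the quotient is a curve, Kraft and Schwarz \cite{KS92}
showed that algebraic linearization can fail, while holomorphic
linearization holds \cite{KS92, Jia92}.  We are not aware of any
symplectic counterpart of these results for curves.

\smallskip

In this article, we determine for which dimensions of the symplectic
quotient every action on an acyclic Liouville domain is linear.
Convexity of the boundary takes over the role of properness.  The
Liouville flow expands the moment map, so all of its recurrence lies
in the zero level set, and it can be corrected there by working on the
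quotient.  The boundary is essential for our argument, and we make no
claim about actions on $\RR^{2n}$ that are uncontrolled at infinity.

\medskip

The article is arranged as follows.

In Section~\ref{sec:definitions}, we recall that a symplectic action
on a Liouville domain~$W$ preserves some Liouville form, and thus has
a moment map~$\mu$.  We write $d(W)$ for the real dimension of the
symplectic quotient $\mu^{-1}(0)/G$.  This number is even.  In
Section~\ref{sec:zero level}, we show that the zero level set has the
cohomology of $W$, and that the quotient is a surface with boundary if
$d(W)=2$.

\medskip

In Section~\ref{sec:main}, we prove our main result.  We call $W$
\defin{acyclic} if it has the integral homology of a point.  The
group~$G$ need not be connected, and we do not assume that it has a
fixed point.

\begin{maintheorem}\label{thm:linear}
  Let a compact Lie group~$G$ act symplectically on an acyclic
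  Liouville domain~$W$, and assume that $d(W)\le 2$.  Then $G$ has a
  fixed point~$z$, and $W$ is equivariantly symplectomorphic to an
  invariant star-shaped domain in the unitary representation~$T_zW$.
  The symplectomorphism extends to one from the completion of $W$ onto
  $T_zW$.
\end{maintheorem}

The case $d(W)=0$ is that of a proper moment map on the completion,
and is covered by \cite{KZ18}.  The new case is $d(W)=2$.  If a fixed
point~$z$ is known, the hypothesis says that the ring of invariant
complex polynomials on $T_zW$ has Krull dimension at most one, see
Proposition~\ref{prop:dimension}.  This holds, for instance, for
$\mathrm{SO}(m)$ on $\CC^m$, and for $\mathrm{SU}(m)$ acting on square
matrices by left multiplication.

The proof goes through a statement that needs no assumption on the
topology.  Liouville domains are in general not Weinstein
\cite{McD91}, not even if their topology allows it \cite{Fak26}.
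Enough symmetry removes the difference.

\begin{maintheorem}\label{thm:weinstein}
  Let $(W,\lambda)$ be a Liouville $G$-domain with $d(W)\le 2$.  Then
  there is an invariant function~$f$ with support in $\Int W$ such
  that $\lambda+df$ is part of an invariant Weinstein structure.
  Forgetting the action, $\lambda$ is Liouville homotopic to a
  Weinstein structure, and to one that comes from a Stein structure.
\end{maintheorem}

For a special class of circle actions in dimension~$4$, Stein
structures were found by Yau \cite{Yau22}.  The hypothesis of both
theorems is automatic for groups that are large compared to $W$.

\begin{maincorollary}\label{cor:large}
  Let $G$ act effectively and symplectically on a Liouville domain~$W$
  of dimension~$2n$.  Assume that $\rank G\ge n-1$, or that $n=3$ and
  $\dim G\ge 2$.  Then $W$ is Weinstein up to homotopy, and if $W$ is
  acyclic, the action is linear in the sense of
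  Theorem~\ref{thm:linear}.
\end{maincorollary}

This covers all circle actions in dimension~$4$.  We end with two
circle actions in dimension~$6$ that have $d(W)=4$.  One violates the
conclusion of Theorem~\ref{thm:linear}, and the other that of
Theorem~\ref{thm:weinstein}.

\section{Definitions and preliminary remarks}\label{sec:definitions}

A \defin{Liouville domain} is a compact connected manifold~$W$ of
dimension $2n>0$ with a $1$-form~$\lambda$ such that $\omega=d\lambda$
is symplectic, and such that the Liouville field~$Y$, defined by
$\iota_Y\omega=\lambda$, points transversely out of $W$ along $\p W$.

Let a compact Lie group~$G$ act on $W$ preserving $\omega$.  The
average of $\lambda$ over $G$ is again a Liouville form for $\omega$.
We therefore assume that $\lambda$ is invariant, and call
$(W,\lambda)$ a \defin{Liouville $G$-domain}.  The action and
$\lambda$ extend to the completion
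$\widehat W=W\cup\bigl([0,\infty)\times\p W\bigr)$, see for example
\cite[Section~3.1]{MN22}.  On $\widehat W$ the field~$Y$ has a
complete flow~$\Phi_t$.

The formula $\langle\mu,X\rangle=\lambda(X_W)$ for $X\in\gfrak$
defines an equivariant moment map $\mu\colon\widehat W\to\gfrak^*$.
Since $\Phi_t$ commutes with $G$ and $\Phi_t^*\lambda=e^t\lambda$, we
have
\begin{equation}\label{eq:expansion}
  \mu\circ\Phi_t=e^t\mu\;.
\end{equation}
By a \defin{modification} of $\lambda$ we mean a form $\lambda+df$,
where $f$ is invariant and has support in $\Int W$.  A modification
changes neither $\omega$ nor $\mu$, so its flow also satisfies
\eqref{eq:expansion}.  If $H^1(W;\RR)=0$, then $\mu$ does not depend
on the invariant Liouville form at all.

We write $\widehat Z=\mu^{-1}(0)$ and $Z=\widehat Z\cap W$, with orbit
spaces $\widehat Q=\widehat Z/G$ and $Q=Z/G$, and with projection
$\pi$.  The orbit~$O$ of a point $z\in\widehat Z$ is isotropic.  Its
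\defin{symplectic slice} $V_z=(T_zO)^\omega/T_zO$ is a symplectic
representation of the stabilizer~$G_z$, which we make unitary.  By
\cite{SL91}, the components of the orbit type sets decompose
$\widehat Q$ into symplectic manifolds, called strata.  The stratum
through $\pi(z)$ has dimension $\dim_\RR V_z^{G_z}$.

\begin{definition}
  The \defin{dimension of the quotient} is
  $d(W)=\max_{z\in Z}\dim_\RR V_z^{G_z}$.
\end{definition}

The maximum over $\widehat Z$ is the same, because the flow moves
every point of $\widehat Z$ into $Z$ and preserves the strata.

\begin{example}\label{ex:model}
  Let $H\subset G$ be a closed subgroup, and let $V$ be a unitary
  representation of $H$.  Equip $V$ with
  $\lambda_V=\frac12\sum_j(x_j\,dy_j-y_j\,dx_j)$ and with the
  corresponding quadratic moment map $\mu_V\colon V\to\hfrak^*$.  Fix
  an $\Ad$-invariant inner product, and identify $\hfrak^*$ with the
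  orthogonal complement of the annihilator $\hfrak^0\subset\gfrak^*$.

  The reduction of $T^*G\times V$ by $H$ is the $G$-manifold
  \begin{equation*}
    N=G\times_H(\hfrak^0\times V)\;.
  \end{equation*}
  The form $\lambda_{\mathrm{can}}+\lambda_V$ descends to an invariant
  Liouville form~$\lambda_N$.  Its moment map and its flow are
  \begin{equation*}
    \mu_N[g,p,v]=\Ad_g^*\bigl(p+\mu_V(v)\bigr)
    \quad\text{ and }\quad
    \Phi^N_t[g,p,v]=[g,e^tp,e^{t/2}v]\;.
  \end{equation*}
  With $Z_V=\mu_V^{-1}(0)$, the zero level set is
  $G\times_H(\{0\}\times Z_V)$ and the quotient is $Z_V/H$.
\end{example}

\begin{theorem}[\cite{Mar85, GS84}, see also \cite{SL91}]
  \label{thm:normal form}
  Let $z\in\widehat Z$, and form $N$ with $H=G_z$ and $V=V_z$.  There
  is an equivariant symplectomorphism from a neighborhood of the orbit
  of $z$ onto a neighborhood of the zero section of $N$ that sends $z$
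  to $[e,0,0]$ and identifies $\mu$ with $\mu_N$.
\end{theorem}

We use this identification without further mention.  It matches the
strata of $\widehat Q$ near $\pi(z)$ with those of $Z_V/H$ near the
origin.

\begin{definition}
  A field~$Y$ is \defin{gradient-like} for a function~$\phi$ if
  $Y\phi\ge c\,(|Y|^2+|d\phi|^2)$ for some metric and some $c>0$.  A
  \defin{Weinstein structure} is a Liouville form together with a
  Morse function~$\phi$ for which $Y$ is gradient-like, and which has
  $\p W$ as a regular level set.  For an \defin{invariant Weinstein
    structure}, we require that the form and $\phi$ be invariant, and
  that $\phi$ be Morse--Bott with finitely many critical orbits.
\end{definition}

\section{The zero level set of the moment map}\label{sec:zero level}

The moment map on $\widehat W$ is usually not proper, so the classical
connectedness theorem does not apply.  For circle actions, all level
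sets on the completion are connected by \cite{MN22}, even if $\omega$
is not exact.  We need arbitrary groups, but only the level zero, and
there the Liouville flow gives more.

\begin{lemma}\label{lem:cohomology}
  The restriction $H^*(W)\to H^*(Z)$ is an isomorphism for all
  coefficients.  In particular, $Z$ is non-empty and connected.
\end{lemma}
\begin{proof}
  Let $\Sigma=\bigcap_{t\ge0}\Phi_{-t}(W)$.  The forward trajectory of
  a point of $\Sigma$ stays in $W$, where $\mu$ is bounded.  By
  \eqref{eq:expansion}, $\mu$ vanishes on $\Sigma$, and so
  $\Sigma=\bigcap_{t\ge0}\Phi_{-t}(Z)$ as well.  The inclusions
  $\Phi_{-t}(W)\subset W$ and $\Phi_{-t}(Z)\subset Z$ are homotopy
  equivalences of compact spaces.  By continuity of \v Cech
  cohomology, the restrictions from $W$ and from $Z$ to $\Sigma$ are
  both isomorphisms.

  Finally, $Z$ is a deformation retract of $\widehat Z$, which is
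  locally contractible by Theorem~\ref{thm:normal form}.  Hence its \v
  Cech and singular cohomology agree.
\end{proof}

The dimension of the quotient can thus be read off at any single
point.

\begin{proposition}\label{prop:dimension}
  For every $z\in Z$, the number $d(W)$ is twice the Krull dimension
  of $\CC[V_z]^{G_z}$.
\end{proposition}
\begin{proof}
  The space $Z_V/H$ is homeomorphic to the irreducible affine variety
  with coordinate ring $\CC[V]^H$ \cite{KN79, Sch89}.  The covering
  dimension of each of its non-empty open subsets is twice the Krull
  dimension.  The local covering dimension of the connected
  space~$\widehat Q$ is therefore constant.  By the countable sum
  theorem, it equals the largest dimension of a stratum.
\end{proof}

The normal form theorem only identifies symplectic forms.  After a
modification, the primitives agree as well.

\begin{lemma}\label{lem:adjust}
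  Let $O\subset Z\cap\Int W$ be an orbit, and let $\lambda_0$ be an
  invariant primitive of $\omega$ near $O$ with moment map~$\mu$.
  Then there is a modification of $\lambda$, supported in an
  arbitrarily small neighborhood of $O$, that equals $\lambda_0$ near
  $O$.

  If $Z_V$ is a linear subspace and $\lambda_0-\lambda$ pulls back to
  zero on $Z$, then the modification does not change the pull-back of
  $\lambda$ to $Z$.
\end{lemma}
\begin{proof}
  The form $\lambda_0-\lambda$ is closed and invariant, and it
  vanishes on the tangent spaces of all orbits.  Integrating it along
  the rays in the fibers of $N\to O$ gives an invariant function~$f_0$
  near $O$ with $df_0=\lambda_0-\lambda$.  Multiply $f_0$ by an
  invariant cut-off function.  In the second situation, $Z$ is near
  $O$ a union of such rays, so $f_0$ vanishes on $Z$.
\end{proof}

\subsection{Quotients of dimension at most two}

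\begin{lemma}\label{lem:local}
  Assume that $d(W)\le2$.  Let $z\in\widehat Z$, and write $H=G_z$ and
  $V=V_z$.  Then exactly one of the following holds:
  \begin{itemize}
  \item[(a)] $Z_V=\{0\}$;
  \item[(b)] $Z_V=V^H=\CC v$ for a unit vector~$v$;
  \item[(c)] $V^H=\{0\}$, and $Z_V=H\cdot\CC v$ for a unit vector~$v$.
  \end{itemize}
  In cases (b) and (c), there are an integer $m\ge1$ and a
  homeomorphism $\zeta=\rho e^{i\vartheta}\colon Z_V/H\to\CC$, which
  is a diffeomorphism away from the origin, such that $|w|^2=m\rho^2$
  for $w\in Z_V$ and such that $\lambda_V$ descends to
  $\frac12\rho^2\,d\vartheta$.
\end{lemma}
\begin{proof}
  Every stratum of $Z_V/H$ is invariant under scaling.  It therefore
  comes arbitrarily close to the origin, and has dimension at
  most~$2$.

  Split $V=V^H\oplus U$, so that $Z_V=V^H\times Z_U$.  For
  $u\in Z_U\setminus\{0\}$, the map
  \begin{equation*}
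    V^H\times\CC^*\to Z_V/H,\quad (w,t)\mapsto[w+tu]
  \end{equation*}
  takes values in a single stratum.  It pulls the reduced form back to
  a symplectic form, so it is an immersion.  If $V^H\ne\{0\}$, no such
  $u$ can exist, and we are in case~(b).

  Suppose that $V^H=\{0\}$ and $Z_V\ne\{0\}$.  By what we just saw,
  every $\CC^*$-orbit in $(Z_V\setminus\{0\})/H$ is open in its
  stratum.  The space $(Z_V\setminus\{0\})/(H\times\CC^*)$ is thus
  countable.  It is also the symplectic quotient at zero of the
  projective space of $V$, so it is metrizable, and it is connected by
  Kirwan's theorem \cite{Kir84}.  Hence it is a single point, which is
  case~(c).

  In cases (b) and (c), the group $\{t\in\CC^*\mid tv\in Hv\}$ lies in
  the unit circle.  It is finite, say of order~$m$, because
  $t\mapsto[tv]$ is an immersion.  Then $Z_V/H=\CC v/\ZZ_m$.  For
  $t=re^{i\theta}$, set $\rho=r/\sqrt m$ and $\vartheta=m\theta$.
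\end{proof}

We call $\pi(z)$ \defin{regular} in case~(b), and \defin{special} in
case~(c).  Denote the set of regular points of $Q$ by $Q^\reg$, and
its preimage by $Z^\reg$.

\begin{proposition}\label{prop:surface}
  Assume that $d(W)\le2$.  Then either $Z$ is a single orbit in
  $\Int W$, or $Q$ is a compact connected surface with non-empty
  boundary that has the following properties.
  \begin{itemize}
  \item[(a)] There are finitely many special points, all of them in
    the interior.
  \item[(b)] The set $Z^\reg$ is a submanifold, and
    $\pi\colon Z^\reg\to Q^\reg$ is a fiber bundle whose fiber is an
    orbit.
  \item[(c)] The pull-back of $\lambda$ to $Z^\reg$ is $\pi^*\beta$,
    where $d\beta$ is an area form.  The field~$Y$ is tangent to
    $Z^\reg$, and projects to the Liouville field of $\beta$.
  \item[(d)] If $\lambda=\lambda_N$ near the orbits over the special
    points, then $\beta$ extends to a Liouville form on $Q$.  Here we
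    use $\zeta$ as a chart at each special point.
  \end{itemize}
\end{proposition}
\begin{proof}
  If case~(a) of Lemma~\ref{lem:local} occurs, then $\widehat Q$ has
  an isolated point, and by connectedness it has no other point.  The
  corresponding orbit is invariant under the flow, so it lies in
  $\Int W$.

  Otherwise $\widehat Q$ is a connected surface.  The special points
  form a closed discrete subset that is preserved by the flow.  The
  orbits over them are thus invariant under the flow and lie in
  $\Int W$, which proves (a).

  Near an orbit over a regular point, $\widehat Z$ is the product of
  $G/H$ with a disk.  This proves (b).  The flow preserves
  $\widehat Z$ and the orbit types, so $Y$ is tangent to $Z^\reg$.  In
  particular, $Z^\reg$ is transverse to $\p W$, and $Q$ is a surface
  with boundary.  The pull-back of $\lambda$ to $Z^\reg$ is invariant
  and vanishes on the orbits.  It therefore descends to a
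  primitive~$\beta$ of the reduced form, and $\iota_Y d\lambda=\lambda$
  descends to the remaining claim in (c).

  Part~(d) follows from Lemma~\ref{lem:local}.  Its hypothesis can
  always be arranged by Lemma~\ref{lem:adjust}, so $Q$ carries an
  exact area form.  Hence $\p Q\ne\emptyset$.
\end{proof}

\section{Liouville $G$-domains with quotient of dimension at most
  two}\label{sec:main}

\subsection{From Liouville to Weinstein structures}

On a surface, a Liouville field can always be made gradient-like.  We
lift such a correction from $Q$ to $W$.  Away from $Z$ there is
nothing to correct, because there $|\mu|^2$ increases along the flow.

\begin{proposition}\label{prop:construction}
  Assume that $d(W)\le2$.  Let $P\subset Q$ be the set of special
  points.  If there are none, let $P$ consist of any one point of
  $\pi(Z\cap\Int W)$.

  Then some modification~$\lambda'$ of $\lambda$ is part of an
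  invariant Weinstein structure $(\lambda',\phi)$.  The critical
  orbits are the orbits over $P$, near which $\lambda'=\lambda_N$,
  together with $|P|-\chi(Q)$ further orbits.  Near every critical
  orbit~$O$, the Liouville field is tangent to the fibers of $N\to O$.
\end{proposition}
\begin{proof}
  We treat the case that $Q$ is a surface, and comment on the other
  case at the end.

  \smallskip

  \textbf{Correcting the form.}  By Lemma~\ref{lem:adjust}, we may
  assume that $\lambda=\lambda_N$ near the orbits over $P$.  Then
  $\beta$ is a Liouville form on $Q$ that equals
  $\frac12\rho^2d\vartheta$ near each point of $P$.

  Lemma~\ref{lem:surface} provides a function~$g$ with compact support
  in $\Int Q\setminus P$, and a Morse function~$\psi$ on $Q$, such
  that the Liouville field of $\beta'=\beta+dg$ is gradient-like for
  $\psi$.  The critical points of $\psi$ are the points of $P$, near
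  which $\psi=\rho^2+\mathrm{const}$, and $|P|-\chi(Q)$ saddles.

  The function $g\circ\pi$ has compact support in the submanifold
  $Z^\reg\cap\Int W$.  Extend it to an invariant function on $W$ whose
  support avoids $\p W$ and the orbits over $P$.  Adding the
  differential of this extension to $\lambda$, we obtain a
  modification that descends to $\beta'$.

  Each saddle is a regular point of $Q$.  There we have
  $V=V^H\oplus U$ and $N=N'\times V^H$, with
  $N'=G\times_H(\hfrak^0\times U)$, and $w\in V^H$ is a chart for $Q$.
  The form $\lambda_{N'}+\beta'$ is an invariant primitive of $\omega$
  with moment map~$\mu$, and it descends to $\beta'$.  By the second
  part of Lemma~\ref{lem:adjust}, a further modification equals this
  form near the orbit and still descends to $\beta'$ on all of $Q$.

  Call the result $\lambda'$, and its Liouville field $Y'$.  We refer
  to the orbits over the critical points of $\psi$ as critical.  In
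  the fibers of the local models, $Y'$ is given over $P$ and over the
  saddles by
  \begin{equation*}
    Y'(p,v)=\bigl(p,\tfrac12v\bigr)
    \quad\text{ and }\quad
    Y'(p,u,w)=\bigl(p,\tfrac12u,Y_{\beta'}(w)\bigr)\;,
  \end{equation*}
  where $Y_{\beta'}$ is the Liouville field of $\beta'$.

  \smallskip

  \textbf{Constructing the function.}  Near the orbit over $q\in P$,
  and near the orbit over a saddle, consider respectively
  \begin{equation*}
    \psi(q)+|p|^2+\tfrac1m|v|^2
    \quad\text{ and }\quad
    \psi(w)+|p|^2+|u|^2\;.
  \end{equation*}
  Both restrict on $Z$ to $\psi\circ\pi$.  Near all other points, $Z$
  is a submanifold on which $\psi\circ\pi$ is smooth.  An invariant
  partition of unity thus gives an invariant function~$\tilde\psi$ on
  $W$ that extends $\psi\circ\pi$ and is given by these formulas near
  the critical orbits.

  By Proposition~\ref{prop:surface}.(c), $Y'\tilde\psi>0$ at all
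  points of $Z$ outside the critical orbits.  Let $\delta$ be the
  distance to the critical orbits.  The local formulas show that
  $Y'\tilde\psi\ge c\,\delta^2$ for some $c>0$ on an open
  neighborhood~$B$ of these orbits.  The set
  $\{Y'\tilde\psi\le0\}\setminus B$ is then compact and disjoint from
  $Z$, so $|\mu|$ has a positive lower bound on it.  Put
  \begin{equation*}
    \phi_0=\tilde\psi+K|\mu|^2\;.
  \end{equation*}
  By \eqref{eq:expansion}, we have
  $Y'\phi_0=Y'\tilde\psi+2K|\mu|^2$.  For large $K$, this is positive
  everywhere outside the critical orbits.

  Near these orbits, $Y'\phi_0\ge c\,\delta^2$, while $|Y'|$ and
  $|d\phi_0|$ are $O(\delta)$.  Thus $Y'$ is gradient-like for
  $\phi_0$.  In the local model $|\mu|^2=|p|^2+|\mu_V(v)|^2$, and the
  second term is quartic.  The Hessian of $\phi_0$ is therefore
  non-degenerate in the directions normal to each critical orbit.

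  It remains to make the function constant along the boundary.  Take a
  collar $(-\epsilon,0]\times\p W$ on which $Y'=\p_s$.  Choose
  $C>\max\phi_0$, and a non-decreasing function~$\kappa(s)$ that
  vanishes near $-\epsilon$ and has $\kappa(0)=1$.  On the collar,
  replace $\phi_0$ by
  \begin{equation*}
    \phi(s,x)=\phi_0(s,x)+\kappa(s)\,\bigl(C-\phi_0(0,x)\bigr)\;.
  \end{equation*}
  This does not decrease the derivative along $Y'$, and $\phi=C$ on
  $\p W$.

  \smallskip

  If $Z$ is a single orbit, then $|P|-\chi(Q)=0$.  We arrange
  $\lambda'=\lambda_N$ near $Z$, and let $\tilde\psi$ be any invariant
  function that equals $|p|^2+|v|^2$ there.  The rest of the argument
  is unchanged.
\end{proof}

\begin{restateB}
  Let $(W,\lambda)$ be a Liouville $G$-domain with $d(W)\le 2$.  Then
  there is an invariant function~$f$ with support in $\Int W$ such
  that $\lambda+df$ is part of an invariant Weinstein structure.
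  Forgetting the action, $\lambda$ is Liouville homotopic to a
  Weinstein structure, and to one that comes from a Stein structure.
\end{restateB}
\begin{proof}
  The first claim is contained in
  Proposition~\ref{prop:construction}.  Lemma~\ref{lem:morse} turns
  $\lambda+df$ into an ordinary Weinstein form by adding a further
  differential with support in $\Int W$.  The linear path from
  $\lambda$ to this form is a Liouville homotopy.  Every Weinstein
  structure is homotopic to one that comes from a Stein structure
  \cite[Theorem~1.1]{CE12}.
\end{proof}

\subsection{Actions on acyclic domains are linear}

We now show that acyclicity leaves room for only one critical orbit.
The statement, and the strategy of counting exceptional orbits
cohomologically, are modeled on the theorem of Kraft and Luna about
acyclic affine varieties with one-dimensional quotient, see
\cite{KS92}.  The proof below does not use their result.

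\begin{proposition}\label{prop:acyclic}
  Assume that $W$ is acyclic and that $d(W)\le2$.  Then $Q$ is a point
  or a disk, and it has at most one special point.  The preimage of
  the set~$P$ from Proposition~\ref{prop:construction} is a single
  fixed point.
\end{proposition}
\begin{proof}
  By Lemma~\ref{lem:cohomology}, $Z$ has the cohomology of a point
  with coefficients in any field.  A closed manifold with the
  $\FF_2$-cohomology of a point is a point.  For the last claim it is
  thus enough to show that $Z$ is homotopy equivalent to the orbit
  over $P$.  If $Q$ is a point, there is nothing to prove, so let $Q$
  be a surface.

  \smallskip

  \textbf{The quotient is a disk.}  Every loop in $Q$ is homotopic to
  a loop in $Q^\reg$.  The fiber~$O$ of $Z^\reg\to Q^\reg$ has
  finitely many components, so some power of this loop lifts to a loop
  in $Z$.  Hence $H_1(Q;\QQ)=0$.  As $Q$ is connected and has
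  non-empty boundary, it is a disk.

  \smallskip

  \textbf{The homotopy type of $Z$.}  Let $q_1,\dotsc,q_k$ be the
  special points, with orbits $O_i=G/H_i$.  If $k=0$, then $Z$ is a
  bundle over a disk, so $Z\simeq O$ and we are done.

  Otherwise, choose small disjoint round disks $D_i$ about the $q_i$.
  Join a base point to each $\p D_i$ by an arc, so that the arcs form
  an embedded star~$S$.  The complement of the open disks deformation
  retracts onto $S\cup\bigcup_i\p D_i$, and $Z$ is a fiber bundle over
  this complement.  Therefore $Z$ is homotopy equivalent to
  $\pi^{-1}\bigl(S\cup\bigcup_iD_i\bigr)$.

  Over $S$, the bundle is $O\times S$.  The set $\pi^{-1}(D_i)$
  deformation retracts onto $O_i$ by scaling in the local model.  On
  the fiber over the end of the $i$-th arc, this retraction is the
  natural projection
  \begin{equation*}
    \tau_i\colon O\cong G/(H_i)_{v}\to G/H_i=O_i\;,
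  \end{equation*}
  where $v$ is the vector from Lemma~\ref{lem:local}.(c).  It follows
  that $Z$ is homotopy equivalent to the union of the mapping
  cylinders of $\tau_1,\dotsc,\tau_k$ along $O$.  If $k=1$, then
  $Z\simeq O_1$ and we are done.

  \smallskip

  \textbf{There is at most one special point.}  Suppose that $k\ge2$.
  With coefficients in any field, the Mayer--Vietoris sequence shows
  that
  \begin{equation*}
    \alpha_j\colon H^j(O)\oplus\bigoplus_{i=1}^kH^j(O_i)\to H^j(O)^k,
    \quad (a,a_1,\dotsc,a_k)\mapsto(\tau_i^*a_i-a)_i
  \end{equation*}
  is bijective for $j\ge1$, and surjective with one-dimensional kernel
  for $j=0$.  In particular, every $\tau_i^*$ is injective on $H^1$.

  Denote the numbers of components of $O$ and $O_i$ by $c$ and $c_i$.
  Let $I$ be the set of indices with $\dim O_i=\dim O$.  We claim that
  \begin{equation}\label{eq:half}
    c_i\le c/2\quad\text{ for all $i\in I$.}
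  \end{equation}

  For $i\in I$, the orbit $H_iv$ is finite, so $v$ is fixed by the
  identity component $H_i^\circ$.  The complex subspace
  $V^{H_i^\circ}$ lies in $Z_V=H_i\cdot\CC v$, which is a finite union
  of lines.  It thus equals $\CC v$, and this line is $H_i$-invariant.
  The group~$H_i$ acts on it by a character with finite image, which
  is non-trivial because $V^{H_i}=\{0\}$.  The kernel of this
  character is $(H_i)_v$.  Consequently, $\tau_i$ is a regular
  covering with cyclic deck group of some order $m_i\ge2$.

  Suppose that this covering were non-trivial over some component of
  $O_i$.  Its monodromy would be a non-zero homomorphism from the
  fundamental group to $\ZZ_{m_i}$.  Mapping the image onto
  $\ZZ_\ell$ for a prime~$\ell$, we would get a non-zero class in
  $H^1(O_i;\FF_\ell)$ that is killed by $\tau_i^*$.  This is
  impossible.  Hence $c=m_ic_i$, which proves \eqref{eq:half}.

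  Now take $j=\dim O$ and coefficients in $\FF_2$.  Surjectivity of
  $\alpha_j$ and \eqref{eq:half} give
  \begin{equation*}
    kc\le c+\sum_{i\in I}c_i\le c+\frac{kc}{2}\;.
  \end{equation*}
  This forces $k=2$, $I=\{1,2\}$ and $c_1=c_2=c/2$.  But then the
  source and the target of $\alpha_0$ both have dimension~$2c$, so
  $\alpha_0$ cannot be surjective with non-zero kernel.  This
  contradiction shows that $k\le1$.
\end{proof}

\begin{restateA}
  Let a compact Lie group~$G$ act symplectically on an acyclic
  Liouville domain~$W$, and assume that $d(W)\le 2$.  Then $G$ has a
  fixed point~$z$, and $W$ is equivariantly symplectomorphic to an
  invariant star-shaped domain in the unitary representation~$T_zW$.
  The symplectomorphism extends to one from the completion of $W$ onto
  $T_zW$.
\end{restateA}
\begin{proof}
  By Proposition~\ref{prop:acyclic}, the preimage of $P$ is a fixed
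  point~$z$, and $|P|-\chi(Q)=0$.  Proposition~\ref{prop:construction}
  thus gives an invariant Weinstein structure $(\lambda',\phi)$ whose
  only critical point is $z$.  The local model at $z$ is $V=T_zW$.  We
  therefore have an equivariant chart~$\iota$ from a neighborhood of
  $z$ onto a round ball in $V$, with $\iota^*\lambda_V=\lambda'$.

  We extend this chart by the Liouville flow in the usual way.  Since
  $\lambda'=\lambda$ near $\p W$ and on the cylindrical end, the
  flow~$\Phi'_t$ of $\lambda'$ is complete on $\widehat W$.  Every
  backward trajectory enters $W$, and then converges to $z$ because
  $\phi$ has no other critical point.  Define
  \begin{equation*}
    \Psi\colon\widehat W\to V,\quad
    \Psi(x)=e^{t/2}\,\iota\bigl(\Phi'_{-t}(x)\bigr)
    \quad\text{ for $t\gg0$.}
  \end{equation*}
  This does not depend on $t$, because $\iota$ intertwines the two
  Liouville fields.  The map~$\Psi$ is equivariant and satisfies
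  $\Psi^*\lambda_V=\lambda'$.  It is a diffeomorphism, with inverse
  $v\mapsto\Phi'_t\bigl(\iota^{-1}(e^{-t/2}v)\bigr)$ for $t\gg0$.

  Finally, $\Psi$ carries the Liouville field of $\lambda'$ to the
  radial field $\frac12v$.  The latter thus points transversely out of
  $\Psi(W)$ along the boundary, which means that $\Psi(W)$ is
  star-shaped.
\end{proof}

\subsection{Large groups, and quotients of dimension~$4$}

\begin{proof}[Proof of Corollary~\ref{cor:large}]
  We have to show that $d(W)\le2$, and it suffices to do so for a
  closed subgroup $K\subset G$.  Indeed, a point $z\in Z$ also lies in
  the zero level set for $K$.  Realize $V_z$ as a $G_z$-invariant
  subspace of $T_zW$.  Then $V_z^{G_z}$ is symplectic, is fixed by
  $K_z$, and is $\omega$-orthogonal to the $K$-orbit.  It therefore
  embeds into the fixed subspace of the slice for $K$.

  Let $K$ be a torus of dimension~$r$, and let $z$ be a point of its
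  zero level set, with stabilizer~$H$ and slice $V=V^H\oplus U$.  Then
  $\dim_\CC V=n-r+\dim H$.  The group~$H$ acts faithfully on $T_zW$,
  and trivially on the summands other than $U$.  Hence
  $\dim_\CC U\ge\dim H$, and so $\dim_\CC V^H\le n-r$.  This settles
  the case $\rank G\ge n-1$.

  If $n=3$, $\dim G\ge2$ and $\rank G=1$, we take for $K$ the identity
  component, which is $\mathrm{SU}(2)$ or $\mathrm{SO}(3)$.  Its
  orbits have dimension $0$, $2$ or $3$.  At an orbit of dimension at
  least~$2$, the whole slice has real dimension at most~$2$.  At a
  fixed point, the slice is a non-trivial representation on $\CC^3$,
  whose fixed subspace has complex dimension at most~$1$.
\end{proof}

The following two examples are immediate from known results.  They
show that neither theorem extends to $d(W)=4$.

\begin{example}
  Ramanujam's surface~$F$ is a contractible smooth affine surface that
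  is not simply connected at infinity \cite{Ram71}.  Regard it as the
  completion of a Weinstein domain, as in \cite{SS05}.  Then
  $F\times\CC$ is the completion of a contractible Weinstein
  domain~$W$ that is invariant under rotation of $\CC$, and $d(W)=4$.

  The domain~$W$ has only handles of index at most~$2$, so it is a
  $6$-ball by the $h$-cobordism theorem.  Being subcritical, its
  Weinstein structure is homotopic to the standard one
  \cite[Chapter~14]{CE12}.  Thus $F\times\CC$ is symplectomorphic to
  the standard $\CC^3$.  The circle action is not linear, because its
  fixed point set~$F$ is not homeomorphic to a vector space.
\end{example}

\begin{example}
  Let $F$ be the completion of one of McDuff's $4$-dimensional
  Liouville domains with disconnected boundary \cite{McD91}, so that
  $H_3(F)\ne0$.  Then $F\times T^*S^1$ is the completion of a
  $6$-dimensional Liouville $S^1$-domain~$W$ with $d(W)=4$.  Since
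  $H_4(W)\ne0$, this domain has no Weinstein structure.
\end{example}

\section{Outlook and open questions}

In the first of the two examples, the action is already non-linear
along the boundary.

\begin{question}
  Let $W$ be an acyclic Liouville $G$-domain with $d(W)=4$, and assume
  that $\p W$ is equivariantly contactomorphic to the unit sphere in a
  unitary representation.  Is the action on $W$ linear?
\end{question}

We used compactness of $W$ to choose the constant~$K$ in
Proposition~\ref{prop:construction}, and to keep the modified
Liouville field complete.

\begin{question}
  Does Theorem~\ref{thm:linear} have a version for Liouville manifolds
  of infinite type?
\end{question}

The Stein structure in Theorem~\ref{thm:weinstein} is obtained only
after forgetting the action.

\begin{question}
  Is the completion of every Liouville $G$-domain with $d(W)\le2$
  equivariantly symplectomorphic to a smooth affine variety with an
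  invariant K\"ahler form?
\end{question}

\appendix

\section{Technical lemmas about Weinstein structures}

Both lemmas are variants of standard facts, compare
\cite[Chapter~11]{CE12}.  We prove them in the form in which they were
used above.

\begin{lemma}\label{lem:surface}
  Let $(S,\beta)$ be a $2$-dimensional Liouville domain, and let
  $P\subset\Int S$ be finite and non-empty.  Assume that
  $\beta=\frac12\rho^2d\vartheta$ in a chart
  $\zeta=\rho e^{i\vartheta}$ centered at each point of $P$.

  Then there is a function~$g$ with compact support in
  $\Int S\setminus P$, and a Weinstein structure $(\beta+dg,\psi)$,
  such that $\psi=\rho^2+\mathrm{const}$ near each point of $P$.  The
  other critical points of $\psi$ are $|P|-\chi(S)$ saddles.
\end{lemma}
\begin{proof}
  Near each boundary component, write $\beta=a\,e^s\,d\vartheta$ with
  $s\le0$ and $a>0$.  The surface has a handle decomposition with one
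  $0$-handle for each point of $P$, and with $1$-handles otherwise.
  Let $\psi_0$ be a corresponding Morse function that is constant
  along $\p S$.  Up to constants, we may take it to be $\rho^2$ near
  $P$, and $s$ near $\p S$.  It has $|P|-\chi(S)$ saddles.

  Choose a complex structure~$j$, compatible with the orientation, for
  which $\zeta$ and $s+i\vartheta$ are holomorphic, and for which
  $\psi_0=2x^2-y^2+\mathrm{const}$ in a holomorphic chart at each
  saddle.  In conformal coordinates,
  \begin{equation*}
    \Delta e^{A\psi_0}
    =Ae^{A\psi_0}\bigl(\Delta\psi_0+A|\nabla\psi_0|^2\bigr)\;.
  \end{equation*}
  This is positive for large $A$, since $\Delta\psi_0>0$ near the
  critical points.  For every $\epsilon>0$, the form
  $\beta_1=-\epsilon\,d(e^{A\psi_0})\circ j$ is then a Liouville form.
  Its Liouville field is a positive multiple of the gradient of
  $\psi_0$.

  Near $P$ and near $\p S$, the form $\beta_1$ is $b(\rho)\,d\vartheta$
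  and $b(s)\,d\vartheta$ respectively, where $b>0$ and $b'>0$ away
  from $P$.  Take $\epsilon$ so small that $b(s)<a\,e^s$ on a collar.
  We can then change $b$, keeping both inequalities $b>0$ and $b'>0$,
  so that $\beta_1=\beta$ near $P\cup\p S$.  In these regions the
  Liouville field is $b/b'$ times $\p_\rho$ or $\p_s$, so it remains
  gradient-like for $\psi_0$.

  The differential of $\beta_t=\beta+t(\beta_1-\beta)$ is an area form
  for all $t\in[0,1]$.  Define $X_t$ by
  $\iota_{X_t}d\beta_t=\beta-\beta_1$.  This field has compact support
  in $\Int S\setminus P$, and its flow~$h_t$ satisfies
  \begin{equation*}
    \frac{d}{dt}h_t^*\beta_t=d\,h_t^*\bigl(\beta_t(X_t)\bigr)\;.
  \end{equation*}
  Hence $h_1^*\beta_1=\beta+dg$, where $g$ has the required support.
  Set $\psi=\psi_0\circ h_1$.
\end{proof}

\begin{lemma}\label{lem:morse}
  Let $(\lambda,\phi)$ be an invariant Weinstein structure on $W$.
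  Assume that every critical orbit~$O$ is isotropic, and has a tubular
  neighborhood $\tau\colon N\to O$ to whose fibers $Y$ is tangent near
  $O$.  Then $\lambda+df$ is part of an ordinary Weinstein structure
  for some function~$f$ with support in $\Int W$.
\end{lemma}
\begin{proof}
  We work near one critical orbit~$O$.  Choose a Morse function~$h$
  and a metric on $O$.  As $O$ is isotropic, there is a function~$F$
  that vanishes on $O$ and satisfies $dF=\iota_{\nabla h}\omega$ along
  $O$.  Define $X_F$ by $\iota_{X_F}\omega=dF$, so that $X_F=\nabla h$
  on $O$, and put $\tilde h=h\circ\tau$.  Cut off $F$ and $\tilde h$
  outside a small neighborhood of $O$.  The Liouville field of
  $\lambda+\epsilon\,dF$ is $Y_\epsilon=Y+\epsilon X_F$, and we set
  $\phi_\epsilon=\phi+\epsilon\tilde h$.

  Let $\delta$ be the distance to $O$, and let
  $\eta=|\nabla h|\circ\tau$.  Near $O$ we have $Y\phi\ge c\,\delta^2$,
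  $Y\tilde h=0$ and $X_F\tilde h=\eta^2+O(\delta\eta)$.  Moreover
  $X_F\phi=O(\delta^2)$, because $TO$ is the kernel of the Hessian of
  $\phi$.  For small $\epsilon>0$, it follows that
  \begin{equation*}
    Y_\epsilon\phi_\epsilon
    \ge(c-C\epsilon)\,\delta^2+\epsilon^2\eta^2-C\epsilon^2\delta\eta
    \ge c'\,(\delta^2+\epsilon^2\eta^2)\;,
  \end{equation*}
  while $|Y_\epsilon|$ and $|d\phi_\epsilon|$ are
  $O(\delta+\epsilon\eta)$.  In the cut-off region, $Y\phi$ has a
  positive lower bound, so $Y_\epsilon\phi_\epsilon>0$ there.  Thus
  $Y_\epsilon$ is gradient-like for $\phi_\epsilon$.

  The critical points of $\phi_\epsilon$ near $O$ are those of $h$.
  At each of them, the Hessian is the direct sum of the normal Hessian
  of $\phi$ and $\epsilon$ times the Hessian of $h$, so it is
  non-degenerate.
\end{proof}

\end{document}
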